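\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Regularity of flat free boundaries by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of De Silva's theorem that flat free boundaries are $C^{1,\alpha}$ in the one-phase problem with variable coefficients and right hand side. Improvement of flatness follows from one comparison in a ball, with no Harnack inequality at the free boundary and no compactness. We also deduce the regularity of Lipschitz free boundaries, without assuming Caffarelli's theorem for the Laplacian.
\end{abstract}
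\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain, and let $u\ge 0$ solve the one-phase problem
\begin{equation}\label{fb}
\begin{cases}
Lu:=\sum_{i,j}a_{ij}(x)u_{ij}=f & \text{in } \Omega^+(u):=\{u>0\},\\
|\nabla u|=g & \text{on } F(u):=\p\Omega^+(u)\cap\Omega.
\end{cases}
\end{equation}
The matrix $A=(a_{ij})$ is symmetric and positive definite, $A$ and $g\ge0$ are of class $C^{0,\beta}$, and $f$ is continuous and bounded.

For harmonic functions, the regularity theory of $F(u)$ goes back to Alt and Caffarelli \cite{AC} and, in the viscosity setting, to Caffarelli \cite{C1,C2}. For \eqref{fb}, De Silva \cite{D} obtained the two theorems below. Our main purpose is to simplify the proof of the first. Viscosity solutions are defined in Section 2, and $\alpha:=\min\{\beta,1/2\}$ throughout.

\begin{thm}[Flatness implies $C^{1,\alpha}$]\label{flatmain}
There is $\bar\ep>0$, depending only on $n$, with the following property. Suppose that $u$ solves \eqref{fb} in $B_1$ in the viscosity sense, that $0\in F(u)$, $g(0)=1$, $A(0)=I$, and that
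\begin{gather}
(x_n-\bar\ep)^+\le u\le (x_n+\bar\ep)^+\quad\text{in } B_1,\label{hyp1}\\
[a_{ij}]_{C^{0,\beta}(B_1)}\le\bar\ep,\qquad \|f\|_{L^\infty(B_1)}\le\bar\ep,\qquad [g]_{C^{0,\beta}(B_1)}\le\bar\ep.\label{hyp2}
\end{gather}
Then $F(u)\cap B_{1/2}$ is a $C^{1,\alpha}$ hypersurface. The $C^{0,\alpha}$ norm of its normal is bounded in terms of $n$ and $\beta$.
\end{thm}

\begin{thm}[Lipschitz implies $C^{1,\alpha}$]\label{Lipmain}
Suppose that $u$ solves \eqref{fb} in the viscosity sense, that $0\in F(u)$ and $g(0)>0$, and that near $0$ the set $\Omega^+(u)$ is the region above a Lipschitz graph. Then $F(u)$ is $C^{1,\alpha}$ near $0$.
\end{thm}

The standard proof of Theorem \ref{flatmain} is the one in \cite{D}, which builds on work of Savin \cite{S}; see also the book \cite{V} and the survey \cite{F}. For an $\ep$-flat solution one studies $w=(u-x_n)/\ep$. One proves a Harnack inequality at the free boundary and iterates it to get a H\"older modulus for $w$ above scale $\ep$. Arguing by contradiction, one extracts a limit of the graphs of $w$ as $\ep\to0$, shows that it is a viscosity solution of the Neumann problem, and proves that such solutions are smooth.

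We replace all of these steps by one comparison. The observation is that \emph{no continuity estimate for $w$ near the free boundary is needed}. On the sphere $\p B_{1/2}$, interior estimates control $w$ except in a thin band around the equator, and in that band we use only the trivial bounds $\pm1$. This gives upper and lower boundary data, which we reflect evenly and extend harmonically. After a small perturbation, the two extensions are barriers for $w$. They almost agree in $B_{1/4}$, because the band has small harmonic measure.

Apart from classical facts on harmonic functions in a ball, the only input is the interior H\"older estimate for linear equations. This is a consequence of the interior Harnack inequality, which \cite{D} also uses. All constants are computable. Of the coefficients we use only that $\|A-I\|_{L^\infty}$ is small, so the Cordes--Nirenberg variant mentioned in \cite{D} is included.

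The linearization to a Neumann problem and the iteration scheme are those of \cite{D}. Constructive proofs of improvement of flatness for minimal surfaces were given by Caffarelli and C\'ordoba \cite{CCo} and by Salib \cite{Sa}. The latter is the closest to ours, since it regularizes the solution and traps it between perturbed harmonic replacements, but it starts from the Harnack inequality for flat solutions. Covering a small part of the boundary by its harmonic measure is the classical device of Phragm\'en and Lindel\"of. For energy minimizers, a variational linearization is developed in \cite{ASW}.

In \cite{D}, Theorem \ref{Lipmain} is reduced by blow-up to the main theorem of \cite{C1}. Another route, through a monotonicity formula and homogeneous solutions, is taken in \cite{DR}. We keep the blow-up, and replace \cite{C1} by a maximum principle for $u_n$. As in the gradient bound of De Silva and Jerison \cite{DJ}, the solution is compared with its vertical translates.

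Section 2 contains the definitions and the comparison principle. We prove the harmonic approximation in Section 3 and the improvement of flatness in Section 4. The proof of Theorem \ref{flatmain} is completed at the start of Section 5. The rest of that section and the Appendix concern only Theorem \ref{Lipmain}.

\section{Preliminaries}

\noindent\textbf{Notation.} We write $x=(x',x_n)$ and $D(u):=\Omega^+(u)\cup F(u)$. Matrices carry the operator norm. Constants depending only on $n$ are called universal; this applies to $C$, $C_i$ and the constants implied by $O(\cdot)$. We call $u$ \emph{$\ep$-flat in the direction $\nu$}, where $|\nu|=1$, if
$$(x\cdot\nu-\ep)^+\le u\le(x\cdot\nu+\ep)^+\quad\text{in }B_1.$$
A function touches $u$ from below (above) at $x_0$ if it equals $u$ at $x_0$ and is $\le u$ ($\ge u$) nearby. We use the notion of solution of \cite{D}.

\begin{defn}\label{def}
A continuous $u\ge0$ is a (viscosity) solution of \eqref{fb} if the following hold whenever $\varphi$ is $C^2$ near $x_0$.
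\begin{enumerate}
\item If $\varphi$ touches $u$ from below (above) at $x_0\in\Omega^+(u)$, then $L\varphi\le f$ ($L\varphi\ge f$) at $x_0$.
\item If $\varphi^+$ touches $u$ from below (above) at $x_0\in F(u)$ and $\nabla\varphi(x_0)\ne0$, then $|\nabla\varphi|\le g$ ($|\nabla\varphi|\ge g$) at $x_0$.
\end{enumerate}
\end{defn}

\begin{lem}\label{comp}
Let $u$ be a solution, $U\Subset\Omega$ an open set, and $v\in C^2(\overline U)$ a function with nonvanishing gradient.
\begin{enumerate}
\item[(a)] Let $Lv>f$ in $U$ and $|\nabla v|>g$ on $U\cap F(u)$. If $u\ge v$ on $\p U$, then $u\ge v$ in $U$.
\item[(b)] Let $Lv<f$ in $U$ and $|\nabla v|<g$ on $U\cap F(u)$. If $u\le v$ on $\p U\cap D(u)$, then $u\le v$ in $U\cap D(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) fails, $u-v$ has a negative minimum $t$ at some $x_0\in U$. Since $\nabla v(x_0)\ne0$, the function $u$ cannot vanish identically near $x_0$, so $x_0\in D(u)$. Then $(v+t)^+$ touches $u$ from below at $x_0$, contrary to Definition \ref{def}. If (b) fails, $u-v$ has a positive maximum $t$ over $\overline U\cap D(u)$ at a point of $U$. There $(v+t)^+$ touches $u$ from above, again a contradiction.
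\end{proof}

We recall two facts about linear equations. The first is the interior estimate of Krylov and Safonov \cite[Proposition 4.10]{CC}. If $Lw=f$ in $B_\rho(x)$ in the viscosity sense, then
\begin{equation}\label{KS}
|w(y)-w(x)|\le C\Big(\frac{|y-x|}{\rho}\Big)^{\gamma}\big(\|w\|_{L^\infty}+\rho^2\|f\|_{L^\infty}\big),\qquad y\in B_\rho(x).
\end{equation}
Here $C$ and $\gamma\in(0,1)$ depend on $n$ and the ellipticity constants, so they are universal when $\|A-I\|\le1/2$.

The second concerns the ball $B:=B_{1/2}$. If $\varphi\in C^3(\overline B)$ and $h$ is harmonic in $B$ with $h=\varphi$ on $\p B$, then
\begin{equation}\label{Dir}
\|h\|_{C^2(\overline B)}\le C\|\varphi\|_{C^3(\overline B)},\qquad \sup_{B_{1/4}}|h|\le C\int_{\p B}|\varphi|.
\end{equation}
These follow from the Schauder estimate \cite[Theorems 6.6 and 6.14]{GT} and from Poisson's formula.

\section{A harmonic approximation}

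In this section and the next, $u$ is a solution in $B_1$ which is $\ep$-flat in the direction $e_n$, and
\begin{equation}\label{small}
0<\ep\le\delta,\qquad \|A-I\|\le\delta,\qquad |f|\le\delta\ep,\qquad |g-1|\le\delta\ep\qquad\text{in }B_1.
\end{equation}

\begin{thm}[Harmonic approximation]\label{approx}
Given $\eta>0$, there is $\delta=\delta(n,\eta)>0$ such that \eqref{small} implies
\begin{equation}\label{trap}
(x_n+\ep h-\ep\eta)^+\le u\le(x_n+\ep h+\ep\eta)^+\quad\text{in }B_{1/4},
\end{equation}
for some harmonic function $h$ in $B$ which is even in $x_n$ and satisfies $|h|\le1$.
\end{thm}

\begin{proof}
Let $\sigma\in(0,1/4)$ be small, and set $\delta=\sigma^{14}$ and $w=(u-x_n)/\ep$. By flatness, $D(u)\subset\{x_n\ge-\ep\}$ and $F(u)\subset\{|x_n|\le\ep\}$. Moreover
\begin{equation}\label{w}
|w|\le1\ \text{ if }x_n\ge-\ep,\qquad w=-x_n/\ep\ge1\ \text{ if }x_n\le-\ep.
\end{equation}

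\smallskip
\textbf{Step 1 -- Two harmonic functions.} Let $\varphi$ be the mollification of $w(x',|x_n|)$ at scale $\sigma^2$, with a nonnegative radial kernel. Fix a smooth even $\chi:\R\to[0,2]$ which equals $2$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $h$ and $\omega$ be harmonic in $B$, with
$$h=\varphi,\qquad \omega=\chi(x_n/\sigma)\qquad\text{on }\p B.$$
Both are even in $x_n$, and $|h|\le1$, $\omega\ge0$. By \eqref{Dir},
\begin{equation}\label{bounds}
\|h\|_{C^2(\overline B)}+\|\omega\|_{C^2(\overline B)}\le C\sigma^{-6},\qquad \omega\le C\sigma\ \text{ in }B_{1/4}.
\end{equation}

\smallskip
\textbf{Step 2 -- Boundary values.} We claim that
\begin{equation}\label{bdry}
\begin{aligned}
w&\ge h-\omega-C_0\sigma^\gamma&&\text{on }\p B,\\
w&\le h+\omega+C_0\sigma^\gamma&&\text{on }\p B\cap D(u).
\end{aligned}
\end{equation}
Let $x\in\p B$. If $x_n>\sigma$, then $Lw=f/\ep$ and $|w|\le1$ in $B_{\sigma/2}(x)$, so \eqref{KS} gives $|w(x)-\varphi(x)|\le C_0\sigma^\gamma$. If $|x_n|\le\sigma$, then $\omega(x)=2$ and \eqref{w} suffices. If $x_n<-\sigma$, then $x\notin D(u)$ and $w(x)\ge1\ge h(x)$.

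\smallskip
\textbf{Step 3 -- Comparison.} The polynomial $q=1-x_n-|x|^2$ is positive on $\overline B$. Set
$$H_\pm=h\pm(\omega+C_0\sigma^\gamma+\sigma q),\qquad v_\pm=x_n+\ep H_\pm.$$
Then $\Delta H_\pm=\mp2n\sigma$ and, by evenness, $\p_nH_\pm=\mp\sigma$ on $\{x_n=0\}$. Also
$$|\nabla v_\pm|^2=1+2\ep\,\p_nH_\pm+\ep^2|\nabla H_\pm|^2.$$
Hence \eqref{small} and \eqref{bounds} give $\nabla v_\pm=e_n+O(\delta\sigma^{-6})$ and
\begin{align*}
Lv_\pm-f&=\ep\big(\mp2n\sigma+O(\delta\sigma^{-6})\big)&&\text{in }B,\\
|\nabla v_\pm|^2-g^2&=\ep\big(\mp2\sigma+O(\delta\sigma^{-12})\big)&&\text{in }B\cap\{|x_n|\le\ep\}.
\end{align*}
All three error terms are $O(\sigma^2)$. For small $\sigma$, Lemma \ref{comp} and \eqref{bdry} therefore yield $u\ge v_-$ in $B$ and $u\le v_+$ in $B\cap D(u)$. Thus
$$(v_-)^+\le u\le(v_+)^+\quad\text{in }B.$$
By \eqref{bounds}, $|H_\pm-h|\le C\sigma^\gamma$ in $B_{1/4}$, and we choose $\sigma$ so that $C\sigma^\gamma\le\eta$.
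\end{proof}

\section{Improvement of flatness}

It remains to replace $h$ by its tangent plane.

\begin{lem}[Improvement of flatness]\label{improv}
There are universal $r,\delta\in(0,1/4)$ such that, if \eqref{small} holds and $0\in F(u)$, then $u(rx)/r$ is $r^{1/2}\ep$-flat in a direction $\nu$ with $|\nu-e_n|\le C\ep$.
\end{lem}

\begin{proof}
Apply Theorem \ref{approx} with $\eta=r^2$, taking also $\delta\le r$. Since $u(0)=0$ and $u>0$ at points arbitrarily close to $0$, \eqref{trap} gives $|h(0)|\le r^2$. Let $p=\nabla h(0)$. Then $p_n=0$, and the derivative estimates for harmonic functions give $|p|\le C$ and $|h-p\cdot x|\le Cr^2$ in $B_r$. The vector $\nu=(e_n+\ep p)/|e_n+\ep p|$ satisfies
$$|e_n+\ep p-\nu|=\sqrt{1+\ep^2|p|^2}-1\le C\ep^2\le C\ep r.$$
So $|\nu-e_n|\le C\ep$, and \eqref{trap} implies
$$(x\cdot\nu-C_1\ep r^2)^+\le u\le(x\cdot\nu+C_1\ep r^2)^+\quad\text{in }B_r.$$
Choose $r$ with $C_1r^{1/2}\le1$.
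\end{proof}

\section{The proofs of the two theorems}

\noindent\textbf{Proof of Theorem \ref{flatmain}.} The argument is the usual iteration, which we write out. Take $r,\delta$ from Lemma \ref{improv}, and set
$$\bar\ep=\frac{\delta^2}{8n},\qquad \rho_k=\frac{r^k}{2},\qquad \ep_k=\delta r^{k\alpha}.$$
Fix $z\in F(u)\cap B_{1/2}$, so that $|z_n|\le\bar\ep$ and $|g(z)-1|\le\bar\ep$. The function $u_k(x)=u(z+\rho_kx)/(\rho_kg(z))$ solves \eqref{fb} in $B_1$ with data
$$A_k=A(z+\rho_kx),\qquad f_k=\frac{\rho_kf(z+\rho_kx)}{g(z)},\qquad g_k=\frac{g(z+\rho_kx)}{g(z)}.$$
By \eqref{hyp2}, $\|A_k-I\|\le n\bar\ep\le\delta$, and both $|f_k|$ and $|g_k-1|$ are at most $2\bar\ep r^{k\alpha}\le\delta\ep_k$. So \eqref{small} holds with $\ep=\ep_k$, in any orthonormal coordinates.

By \eqref{hyp1}, $u_0$ is $8\bar\ep$-flat, hence $\ep_0$-flat, in the direction $\nu_0=e_n$. Since $r^{1/2}\ep_k\le\ep_{k+1}$, Lemma \ref{improv} shows inductively that $u_k$ is $\ep_k$-flat in a direction $\nu_k$, with $|\nu_{k+1}-\nu_k|\le C\ep_k$. Thus $\nu_k$ converges to some $\nu(z)$, and $|\nu_k-\nu(z)|\le C\ep_k/(1-r^\alpha)$. Given $0<|x-z|<1/2$, choose $k$ with $\rho_{k+1}\le|x-z|<\rho_k$. We obtain, with $K=K(n,\beta)$,
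\begin{equation}\label{exp}
\big((x-z)\cdot\nu(z)-K|x-z|^{1+\alpha}\big)^+\le\frac{u(x)}{g(z)}\le\big((x-z)\cdot\nu(z)+K|x-z|^{1+\alpha}\big)^+.
\end{equation}
In particular,
\begin{equation}\label{tang}
|(y-z)\cdot\nu(z)|\le K|y-z|^{1+\alpha}\quad\text{for }y\in F(u)\cap B_{1/2}(z).
\end{equation}

Next let $y,z\in F(u)\cap B_{1/2}$ with $0<d=|y-z|<1/4$, and suppose that $\nu(z)-\nu(y)=2se$ with $s>0$, $|e|=1$. Then $e\cdot\nu(z)=s=-e\cdot\nu(y)$. If $s>Kd^\alpha$, then $u(z+de)>0$ by \eqref{exp}. In that case \eqref{exp} and \eqref{tang}, centered at $y$, give
$$0<(z+de-y)\cdot\nu(y)+K(2d)^{1+\alpha}\le -sd+4Kd^{1+\alpha}.$$
So in all cases $|\nu(y)-\nu(z)|\le8K|y-z|^\alpha$.

Finally, choose coordinates with $z=0$ and $\nu(z)=e_n$, and consider a small cylinder $\{|x'|<\rho,\ |x_n|<\rho\}$. By \eqref{exp}, $u$ is positive near its top and zero near its bottom, so every vertical segment meets $F(u)$. By \eqref{tang} and the continuity of $\nu$, any two points $x,y$ of $F(u)$ in the cylinder satisfy $|x_n-y_n|\le|x'-y'|$. Hence $F(u)$ is there the graph of a Lipschitz function $\psi$. By \eqref{tang} again, $\psi$ is differentiable, with $\nabla\psi=-\nu'/\nu_n\in C^{0,\alpha}$. \qed

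\bigskip

We turn to Theorem \ref{Lipmain}. Fix $N>0$ and a constant positive definite matrix $A_0$, with associated operator $L_0$. From now on, constants may depend on the eigenvalues of $A_0$. Let $\G$ be the class of solutions in $\R^n$ with data $(A,f,g)=(A_0,0,1)$ whose positive phase has the form
\begin{equation}\label{epi}
\{x_n>\psi(x')\},\qquad \psi(0)=0,\quad \operatorname{Lip}\psi\le N.
\end{equation}
This class is invariant under $u\mapsto u(z+\rho x)/\rho$ for $z\in F(u)$. By Lemma \ref{compact} in the Appendix, its elements have bounded gradient, and it is compact for the locally uniform convergence of both $u$ and $\psi$. Limits below are taken in this sense. Inside the positive phase, the gradients then converge as well.

\begin{lem}\label{down}
If $u\in\G$, then $u_R(x):=u(Rx)/R$ converges to $(x\cdot\nu)^+$, for some unit vector $\nu$, along a sequence $R\to\infty$.
\end{lem}

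\begin{proof}
We shall use the following fact.
\begin{itemize}
\item[$(*)$] If $U\in\G$ and $U_n$ is constant in $\{U>0\}$, then $U=(x\cdot\nu)^+$ with $|\nu|=1$, $\nu_n>0$.
\end{itemize}
Indeed, $U$ is then a positive multiple of $(x_n-\psi(x'))^+$. So $\psi$ is an entire Lipschitz solution of an elliptic equation with constant coefficients, and is linear by Liouville's theorem. The free boundary condition fixes the slope.

\smallskip
\textbf{Step 1 -- Gradient bounds.} Let $M=\sup|\nabla u|$ and $m=\inf u_n$, both over $\{u>0\}$. A standard blow-up shows that $M=1$ and $m>0$. Take $x_k$ with $|\nabla u(x_k)|\to M$, and rescale $u$ around a nearest point $z_k\in F(u)$ by the factor $|x_k-z_k|$. A limit $U\in\G$ has $|\nabla U|\le M$, and $\nabla U=Me$ at some point of $\{U>0\}$, with $|e|=1$. The strong maximum principle for $\p_eU$ gives $\nabla U\equiv Me$ in $\{U>0\}$, so $M=1$ by $(*)$. Starting instead from $u_n(x_k)\to m$, we get $U_n\equiv m$, so $m>0$.

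\smallskip
\textbf{Step 2 -- A lower bound for $u_n-m$.} Fix $0<s<m/6$, depending only on $m$ and $A_0$, so small that
$$G=u+u^2+s(1-3|x|^2)$$
satisfies $L_0G=2A_0\nabla u\cdot\nabla u-6s\operatorname{tr}A_0\ge0$ in $\{u>0\}$. Set
$$W=B_1\cap\{0<u<s\},\qquad \mu=\mu(u)=\min_{\overline B_2\cap\{u\ge s\}}(u_n-m)\in[0,1].$$
The last set is nonempty, since $u(e_n)\ge m$. For $0<t<1$ we claim that
$$V:=\frac{u(x+te_n)-u(x)}{t}-m\ \ge\ \mu G\quad\text{in }\overline W.$$
We have $V\ge0$ and $L_0V=0$ in $W$. At points of $\p W$ with $u=s$ we have $V\ge\mu\ge\mu G$, and at those with $|x|=1$ we have $G\le0$. So if the claim fails, then $\mu>0$ and $V-\mu G$ attains its minimum at some $x_0\in F(u)\cap B_1$. Dropping the term $t\mu u^2\ge0$, we find that in $D(u)$, near $x_0$,
$$(1+t\mu)u\le\Phi-\Phi(x_0),\qquad \Phi(x):=u(x+te_n)+3t\mu s|x|^2.$$
But $\Phi$ is smooth near $x_0$, and Step 1 gives
$$0<m-6s\le|\nabla\Phi(x_0)|\le1+6st\mu<1+t\mu.$$
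This contradicts the free boundary condition and proves the claim. Letting $t\to0$, we get
\begin{equation}\label{un}
u_n-m\ge s\mu(u)/4\quad\text{in }B_{1/2}\cap\{0<u<s\}.
\end{equation}

\smallskip
\textbf{Step 3 -- Blow-down.} The numbers $m$ and $s$ are the same for all $u_R$. Fix $x$ with $u(x)>0$. For large $R$, \eqref{un} applies to $u_R$ at $x/R$ and gives $s\mu(u_R)/4\le u_n(x)-m$. Since $x$ is arbitrary, $\mu(u_R)\to0$. Hence any limit $U$ of the $u_R$ has $U_n\ge m$ in $\{U>0\}$, with equality at a point where $U\ge s$. The strong maximum principle and $(*)$ finish the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Lipmain}.} After a rotation and a division by $g(0)$, we have $g(0)=1$, and $\Omega^+(u)$ has the form \eqref{epi} near $0$. Let $A_0=A(0)$. By Lemma \ref{compact}, $u_\rho=u(\rho x)/\rho$ converges to an element of $\G$ along a sequence $\rho\to0$. By Lemma \ref{down} and a diagonal argument, along another such sequence $u_\rho$ converges to $(x\cdot\nu)^+$, and the free boundary graphs converge too. So, after rotating $\nu$ to $e_n$, some $u_\rho$ satisfies \eqref{hyp1} and \eqref{hyp2}, for any prescribed $\bar\ep$.

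If $A_0=I$, Theorem \ref{flatmain} applies. For general $A_0$, the iteration proving that theorem applies unchanged, with Lemma \ref{aniso} in place of Lemma \ref{improv}. \qed

\section{Appendix}

We prove the two auxiliary lemmas used for Theorem \ref{Lipmain}. The first is standard; compare \cite[Appendix]{D}.

\begin{lem}\label{compact}
Let $u_k$ be solutions in $B_{R_k}$, $R_k\to\infty$, whose data converge locally uniformly to $(A_0,0,1)$, and whose positive phases are given in $B_{R_k}$ by functions $\psi_k$ as in \eqref{epi}. Then a subsequence of $(u_k,\psi_k)$ converges locally uniformly to $(u,\psi)$, where $u\in\G$ has positive phase $E=\{x_n>\psi(x')\}$. Moreover $|\nabla u|\le C$ in $E$.
\end{lem}

\begin{proof}
We first show that $u_k\le C\operatorname{dist}(\cdot,F(u_k))$ on any compact set, for large $k$. Let $u_k(x)>0$, $d=\operatorname{dist}(x,F(u_k))\le|x|$, and $\tilde u(y)=u_k(x+dy)/d$. The rescaled data satisfy $|\tilde f|\le1$ and $\tilde g\le2$. Fix $p>2$ so large that $v=|y|^{-p}-1$ has $\tilde Lv>1$ in $B_1\setminus\overline B_{1/2}$. If $\tilde u(0)$ were large, the interior Harnack inequality $\tilde u(0)\le C(\inf_{B_{1/2}}\tilde u+1)$ \cite[Theorem 4.3]{CC} would give $\tilde u\ge v$ on $\p B_{1/2}$, hence in the annulus by Lemma \ref{comp}(a). Then $v^+$ would touch $\tilde u$ from below at a free boundary point on $\p B_1$, where $|\nabla v|=p>2$. This is impossible.

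By this bound and \eqref{KS}, the $u_k$ are locally equicontinuous, so a subsequence of $(u_k,\psi_k)$ converges. The limit $u$ vanishes outside $E$. In $E$ it satisfies $L_0u=0$ and $0\le u\le C\operatorname{dist}(\cdot,\p E)$, whence $|\nabla u|\le C$.

Let $x_0\in\p E$, and let $\varphi$ be $C^2$ near $x_0$ with $\varphi(x_0)=0$. We rule out two situations.

(i) \emph{$u\le\varphi$ in $\overline E$ near $x_0$, and $0<|\nabla\varphi(x_0)|<1$.} Let $v=(1+\theta)\varphi-K\varphi^2+|x-x_0|^2$. Take $\theta>0$ small, then $K$ large, then $\rho$ small. In $\overline B_\rho(x_0)$ we have $L_0v<0$ and $0<|\nabla v|<1$, and $v\ge u+|x-x_0|^2$ at points of $\overline E$. For large $k$, Lemma \ref{comp}(b) gives $u_k\le v-\rho^2/2$ in $B_\rho(x_0)\cap D(u_k)$. This fails at points of $F(u_k)$ tending to $x_0$.

(ii) \emph{$u\ge\varphi^+$ near $x_0$, and $|\nabla\varphi(x_0)|>1$.} Let $v=(1-\theta)\varphi+K\varphi^2-|x-x_0|^2$. With the same order of choices, $L_0v>0$, $|\nabla v|>1$ and $v\le u-|x-x_0|^2$ in $\overline B_\rho(x_0)$. Lemma \ref{comp}(a) gives $u_k(x_0)\ge\rho^2/2$ for large $k$, although $u(x_0)=0$.

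If $u\equiv0$, then (i) occurs with $\varphi=(|x-y|-|x_0-y|)/2$, where $y\notin\overline E$ and $x_0\in\p E$ is nearest to $y$. So $u>0$ in $E$, by the strong maximum principle. The exclusion of (i) and (ii) now gives the free boundary condition.
\end{proof}

A linear change of variables taking $A_0$ to $I$ does not preserve the condition $|\nabla u|=g$. The linearized problem is then oblique, and we replace reflection by separation of variables.

\begin{lem}\label{aniso}
Lemma \ref{improv} holds with $A_0$ in place of $I$ in \eqref{small}, with constants depending on $n$ and the eigenvalues of $A_0$.
\end{lem}

\begin{proof}
Choose linear coordinates $y$, with $y_n=x_n$, in which $L_0$ is a multiple of $\Delta_y$. Then $\p_{x_n}=\p_{y_n}+b\cdot\nabla_{y'}$ with $|b|\le C$. Fix $\ell>0$ such that the cube $\{\max_j|y_j|\le2\ell\}$ lies in $B$. For small $\sigma$, set
$$r=\sigma^{2n+3},\qquad\tau=\sigma r^{2/\gamma},\qquad Q=\{|y_j|<\ell\text{ for }j<n,\ |y_n|<\sigma\}.$$
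Below, $\delta$ is small depending on $\sigma$, and $w=(u-x_n)/\ep$.

Cut off $w|_{y_n=\sigma}$ outside $[-2\ell,2\ell]^{n-1}$ and mollify it at scale $\tau$. Write the result as $\int\hat\varphi(\xi)e^{i\xi\cdot y'}d\xi$, so that $|\hat\varphi|\le C(1+\tau|\xi|)^{-n-2}$. Define the real function
$$h=\int_{\R^{n-1}}\hat\varphi(\xi)e^{i\xi\cdot y'}\frac{S_\xi(y_n)}{S_\xi(\sigma)}\,d\xi,\qquad S_\xi(t)=\cosh(|\xi|t)-i\,\frac{b\cdot\xi}{|\xi|}\sinh(|\xi|t).$$
The derivatives of the integrand up to order two are bounded by $C(1+|\xi|^2)|\hat\varphi|e^{-|\xi|(\sigma-|y_n|)}$. Hence
$$\|h\|_{C^2(\overline Q)}\le M:=C\tau^{-n-1},\qquad \|h\|_{C^2(B_r)}\le C\sigma^{-n-1}.$$
Next let
$$\omega=4Me^{-\kappa\ell}\sum_{j<n}\sum_\pm e^{\pm\kappa y_j}\big(\cos\kappa y_n\mp b_j\sin\kappa y_n\big),\qquad \kappa=c/\sigma,$$
with $c>0$ so small that each bracket lies in $[1/2,2]$ for $|y_n|\le\sigma$. Then $\omega>0$ in $\overline Q$, and $\omega\ge M+1$ on the lateral faces of $Q$. In $B_r$ we have $\omega\le CMe^{-c\ell/(2\sigma)}\le r^2$. Both $h$ and $\omega$ are annihilated by $L_0$, and their $x_n$-derivatives vanish on $\{x_n=0\}$.

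The inequalities \eqref{bdry} now hold on $\p Q$, with $Cr^2$ in place of $C_0\sigma^\gamma$. On the top face this follows from \eqref{KS}, as $(\tau/\sigma)^\gamma=r^2$. On the lateral faces it follows from \eqref{w}. The bottom face does not meet $D(u)$, and there $w=\sigma/\ep\ge M$.

The functions $H_\pm=h\pm(\omega+Cr^2+r^2q)$ satisfy $L_0H_\pm=\mp2r^2\operatorname{tr}A_0$, and $\p_{x_n}H_\pm=\mp r^2$ on $\{x_n=0\}$. Their $C^2$ norms are bounded in terms of $\sigma$. For small $\delta$, the computation in Step 3 of Theorem \ref{approx} thus applies in $Q$, and gives \eqref{trap} in $B_r$ with $\eta=Cr^2$. Replacing $h$ by its tangent plane as in Lemma \ref{improv}, we trap $u$ in $B_r$ between $(x\cdot\nu\pm t)^+$, where
$$t\le C\ep\sigma^{-n-1}r^2+C\ep^2\sigma^{-2n-2}r\le C\sigma^{1/2}\ep r^{3/2},\qquad |\nu-e_n|\le C\sigma^{-n-1}\ep.$$
It remains to fix $\sigma$ with $C\sigma^{1/2}\le1$.
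\end{proof}

\begin{thebibliography}{9999}

\bibitem[AC]{AC} Alt H.W., Caffarelli L.A., \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981), 105--144.

\bibitem[ASW]{ASW} Andersson J., Shahgholian H., Weiss G.S., \emph{Variational linearization in free boundary problems revisited}, Preprint 2026, arXiv:2612.39253.

\bibitem[C1]{C1} Caffarelli L.A., \emph{A Harnack inequality approach to the regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana \textbf{3} (1987), 139--162.

\bibitem[C2]{C2} Caffarelli L.A., \emph{A Harnack inequality approach to the regularity of free boundaries. Part II: Flat free boundaries are Lipschitz}, Comm. Pure Appl. Math. \textbf{42} (1989), 55--78.

\bibitem[CC]{CC} Caffarelli L.A., Cabr\'e X., \emph{Fully Nonlinear Elliptic Equations}, Colloquium Publications 43, American Mathematical Society, 1995.

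\bibitem[CCo]{CCo} Caffarelli L.A., C\'ordoba A., \emph{An elementary regularity theory of minimal surfaces}, Differential Integral Equations \textbf{6} (1993), 1--13.

\bibitem[D]{D} De Silva D., \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. \textbf{13} (2011), 223--238.

\bibitem[DJ]{DJ} De Silva D., Jerison D., \emph{A gradient bound for free boundary graphs}, Comm. Pure Appl. Math. \textbf{64} (2011), 538--555.

\bibitem[DR]{DR} Domingo-Pasarin J., Ros-Oton X., \emph{Regularity of Lipschitz free boundaries for weak solutions of Alt-Caffarelli type problems}, Preprint 2026, arXiv:2601.20493.

\bibitem[F]{F} Fern\'andez-Real X., \emph{Overview and recent progress on the classical Bernoulli free boundary problem}, Preprint 2026, arXiv:2611.26636.

\bibitem[GT]{GT} Gilbarg D., Trudinger N.S., \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

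\bibitem[Sa]{Sa} Salib A., \emph{On the viscosity linearization method without compactness}, Preprint 2024, arXiv:2403.18860.

\bibitem[S]{S} Savin O., \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem[V]{V} Velichkov B., \emph{Regularity of the One-phase Free Boundaries}, Lecture Notes of the Unione Matematica Italiana 28, Springer, 2023.

\end{thebibliography}
\end{document}
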